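# A short proof of the deviation and almost sure theorems for extremes of branching Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Ren, Song and Zhang proved upper and lower deviation theorems, and two almost sure laws, for the extremes of a supercritical branching Lévy process with regularly varying tails. We deduce all four from one estimate, obtained by applying Dynkin's formula conditionally on the genealogical tree. No decomposition into large and small jumps is needed. The proof also gives the lower deviation theorem under weaker hypotheses.

## 1. Setting and results

Particles move independently as a Lévy process $\xi$, where $\xi_0=0$ and $\mathbb E e^{i\omega\xi_s}=e^{s\psi(\omega)}$. Each particle dies at rate $\beta$ and is replaced, at its position, by $k$ children with probability $p_k$. Put $f(u)=\sum_k p_ku^k$. The assumptions are those of [9].

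* $f'(1)>1$ and $\sum_{k\ge1} p_k\,k\log k<\infty$.
* $\psi(\omega)\sim-c_*\omega^\alpha L(1/\omega)$ as $\omega\downarrow0$, where $\alpha\in(0,2)$, $\operatorname{Re}c_*>0$, and $L$ is slowly varying at infinity.
* The stable law with exponent $-c_*\omega^\alpha$ (for $\omega>0$) has Lévy measure
$$\nu(dy)=(q_1\mathbf 1_{y>0}+q_2\mathbf 1_{y<0})\,|y|^{-1-\alpha}dy\qquad\text{with }q_1>0.$$

As in [9], choose $L$ so that $Q(x)=x^{-\alpha}L(x)$ is a continuous decreasing bijection of $(0,\infty)$. Let $q$ be the extinction probability, and set
$$H=Q^{-1},\qquad \lambda=\beta(f'(1)-1),\qquad \rho=\beta(1-f'(q)),\qquad h(t)=H(e^{-\lambda t}).$$

Let $\mathcal L_t$ be the set of particles alive at time $t$, with positions $\xi^v_t$. Let $Z_t=|\mathcal L_t|$ and $R_t=\max_{v\in\mathcal L_t}\xi_t^v$, with $\max\emptyset=-\infty$. Put
$$W_t=e^{-\lambda t}Z_t,\qquad W=\lim_{t\to\infty} W_t,\qquad \phi(a)=\mathbb Ee^{-aW},\qquad F(u,s)=\mathbb Eu^{Z_s}.$$
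Under $\mathbb P_y$ the first particle starts at $y$. We write $\mathbb P=\mathbb P_0$, and $\mathbb P^*$ for $\mathbb P$ conditioned on the survival event $\mathcal S$.

We use two classical facts [1, Sections III.7–8]. First, $W_t\to W$ a.s. and in $L^1$, with $\{W>0\}=\mathcal S$ a.s. Second, the limit
$$A(u)=\lim_{s\to\infty}e^{\rho s}(F(u,s)-q)\tag{1}$$
exists and is finite for $0\le u<1$.

Let $\mathcal K$ be the class of Borel functions $g:\mathbb R\to[0,1]$ that are continuous Lebesgue-a.e. and equal to $1$ near $0$. For $g\in\mathcal K$, with $0^0=1$, define
$$\Pi_t(g,x)=\prod_{v\in\mathcal L_t}g(\xi_t^v/x),\qquad c_k=\int(1-g^k)\,d\nu,\qquad C(g)=\int_0^\infty e^{-\lambda r}\,\mathbb E c_{Z_r}\,dr .$$
The sequence $(c_k)$ is bounded. For $\iota=\mathbf 1_{(-\infty,1]}$ we have $\Pi_t(\iota,x)=\mathbf 1_{\{R_t\le x\}}$ and
$$\vartheta^*:=C(\iota)=\frac{q_1}{\alpha}\int_0^\infty e^{-\lambda r}\,\mathbb P(Z_r>0)\,dr .$$

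**Theorem 1.** Let $g\in\mathcal K$, and let $\Lambda$ and $G$ be positive functions. All limits are as $t\to\infty$.

**(a)** If $\Lambda(t)/h(t)\to\infty$, then
$$\frac{1-\mathbb E\,\Pi_t(g,\Lambda(t))}{e^{\lambda t}Q(\Lambda(t))}\to C(g).$$
In particular, $\mathbb P(R_t>\Lambda(t))\sim\vartheta^*e^{\lambda t}Q(\Lambda(t))$.

**(b)** Suppose that $\Lambda(t)/h(t)\to0$ and $tQ(\Lambda(t))\to0$. If $p_k=0$ for all $k\ge3$, suppose also that $t^2Q(\Lambda(t))\to0$. Define $r(t)$ by $h(r(t))=\Lambda(t)$. If $g$ vanishes on some half-line $(c,\infty)$, then
$$e^{\rho(t-r(t))}\,\mathbb E^*\Pi_t(g,\Lambda(t))\to\frac{A(\phi(C(g)))}{1-q}.$$
In particular, $e^{\rho(t-r(t))}\,\mathbb P^*(R_t\le\Lambda(t))\to A(\phi(\vartheta^*))/(1-q)$.

**(c)** $\mathbb P^*$-almost surely,
$$\liminf\frac{R_t}{H(e^{-\lambda t}\log t)}=(\vartheta^*W)^{1/\alpha}.$$

**(d)** Let $G$ be non-decreasing with $G(t)/h(t)\to\infty$. Then $\mathbb P^*$-a.s., $\limsup R_t/G(t)$ equals $0$ if $\sum_ne^{\lambda n}Q(G(n))<\infty$, and equals $\infty$ otherwise.

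All four parts follow from the next estimate.

**Theorem 2.** Let $g\in\mathcal K$. Along any sequence of triples $(t,x,y)$ with $x>0$ such that $t\to\infty$, $y/x\to0$, and $\theta:=e^{\lambda t}Q(x)$ stays bounded,
$$\mathbb E_y\,\Pi_t(g,x)=\phi(C(g)\theta)+o(\theta).$$

Since the sequence is arbitrary, the estimate is uniform in $x$ and $y$ over such ranges.

### Previous work

For branching random walks with regularly varying steps, Durrett [6] found the limit law of the maximum. Bhattacharya, Hazra and Roy [3] found the extremal process, and Bhattacharya [2] found the upper deviations. For the present model, Ren, Song and Zhang [10] proved weak convergence of the extremal process, which is the case $\theta=1$, $y=0$ of Theorem 2. More recently, Stonner [12] proved a one-big-jump theorem for a different, exponentially weighted, functional of branching random walks.

Parts (a)–(d) are due to Luo, Ren, Song and Zhang [9, Theorems 1.1, 1.3, 1.6, 1.7], with stronger hypotheses in (b). Theirs is the only proof I know of.

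* For (a), (c) and (d), they analyse an auxiliary point process of displacements and transfer the results by a one-big-jump lemma, importing several estimates from [10].
* For (b), they use a separate argument. It rests on a nonlinear integral equation, a multiscale second-moment bound, and small-value estimates for $Z_n$ and $W$.

### What is new

The main contribution is the proof. It uses none of that machinery and no result of [9] or [10]. Given the tree, the expectation of a suitable product solves a scalar linear differential equation up to an error, and dominated convergence removes the error. This gives Theorem 2, of which (a) is a special case. Part (b) then follows from the Markov property at one time, and (c) and (d) from the Borel–Cantelli lemma.

Part (b) is also stronger than in [9]. There $\Lambda$ is non-decreasing with $\sum_n nQ(\Lambda(n))<\infty$, and it must grow exponentially if $p_k=0$ for all $k\ge3$. The first two conditions already imply ours, because for large $t$ they give
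$$t^2Q(\Lambda(t))\le 8\sum_{t/2\le n\le t}nQ(\Lambda(n))\to0 .$$
So the exponential growth condition is unnecessary. The class $\mathcal K$ contains all the test functions of [9].

Comparing generators on smooth test functions is in the tradition of Lindeberg, Trotter and Stein. Integrable error bounds for approximate solutions play a related role for heavy-tailed Fisher–KPP equations [5, 8]. The averaging inequality in Section 4 is a form of [7, Lemma 5.1]. In Section 5, the use of conditional Borel–Cantelli along the times $n^{1+\varepsilon}$ and $n\varepsilon$ follows [9].

## 2. Preliminaries

The letter $K$ denotes a constant that may change from line to line, and $\|\cdot\|$ is the supremum norm. A particle counts as its own descendant. Let $(\mathcal F_t)$ be the natural filtration. Let $\mathcal G$ be the σ-field of the whole tree, generated by the lifetimes and offspring numbers. Under $\mathbb P_y$ and given $\mathcal G$, each $\xi^v_s$ with $v\in\mathcal L_s$ has the law of $y+\xi_s$.

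Fix $\gamma\in(\alpha/2,1)$. Potter's bound [4, Theorem 1.5.6] gives $z_0$ such that
$$Q(z)\le2(x/z)^{2\gamma}Q(x)\qquad(z_0\le z\le x).\tag{2}$$
Also, $H$ is regularly varying at $0$ with index $-1/\alpha$ [4, Theorem 1.5.12].

Let $\mathcal A$ be the generator of $\xi$, acting on $C_b^2(\mathbb R)$. For a function $\chi$ write $\chi_x=\chi(\cdot/x)$.

**Lemma 3.** After increasing $z_0$, there is $K$ such that for all $z\ge z_0$, $s\ge0$ and $\chi\in C_b^2$,
$$\|\mathcal A\chi\|\le KQ(z)\big(\|\chi\|+z^2\|\chi''\|\big),\tag{3}$$
$$\mathbb P(|\xi_s|>z)\le KsQ(z).\tag{4}$$
If $\chi\in C_b^2$ vanishes near $0$, then
$$\frac{\mathcal A\chi_x(y)}{Q(x)}\to\int\chi\,d\nu\qquad\text{as }x\to\infty,\ y/x\to0.\tag{5}$$

*Proof.* The Lévy process $(\xi_{s/Q(x)}/x)_{s\ge0}$ has exponent $\psi(\cdot/x)/Q(x)$, which converges to the stable exponent. In terms of its Lévy triplet $(d_x,\sigma_x^2,\nu_x)$, its generator is
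$$\frac{\mathcal A\chi_x(xy)}{Q(x)}=d_x\chi'(y)+\frac{\sigma_x^2}2\chi''(y)+\int\Big(\chi(y+u)-\chi(y)-\frac{u\chi'(y)}{1+u^2}\Big)\nu_x(du).$$
The convergence theorem for infinitely divisible laws [11, Theorem 8.7] gives two facts:

* $|d_x|+\sigma_x^2+\int(1\wedge u^2)\,\nu_x(du)$ is bounded for large $x$;
* $\int\chi\,d\nu_x\to\int\chi\,d\nu$ for bounded continuous $\chi$ vanishing near $0$.

By Taylor's formula and $\|\chi'\|\le\|\chi\|+\|\chi''\|$, the generator above is bounded in absolute value by $K(\|\chi\|+\|\chi''\|)$. Taking $x=z$ and replacing $\chi$ by $\chi(z\,\cdot)$ gives (3).

For (4), take a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=1$ outside $(-1,1)$. Dynkin's formula gives $\mathbb E\chi_z(\xi_s)\le s\|\mathcal A\chi_z\|$, and (3) applies.

For (5), suppose $\chi=0$ on $[-2\delta,2\delta]$ and $|y/x|<\delta$. The left side is then $\int\chi(y/x+u)\,\nu_x(du)$. It differs from $\int\chi\,d\nu_x$ by at most $|y/x|\,\|\chi'\|\,\nu_x(|u|>\delta)$, which tends to $0$. ∎

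## 3. Proof of Theorem 2 and of part (a)

In Steps 1–3 we assume that $g\in\mathcal K\cap C_b^2$.

**Step 1: a differential equation given the tree.** For a particle $v$, let $N_v$ be its number of descendants alive at time $t$. This is $\mathcal G$-measurable. For $0\le s\le t$ put
$$m(s)=\mathbb E_y\Big[\prod_{v\in\mathcal L_s}g_x(\xi_s^v)^{N_v}\,\Big|\,\mathcal G\Big],\qquad J(s)=\sum_{v\in\mathcal L_s}c_{N_v},\qquad S_t=\int_0^tJ(s)\,ds .$$
Then $m(t)=\mathbb E_y[\Pi_t(g,x)\mid\mathcal G]$, and $m(0)=1$ once $|y|/x$ is small.

There are finitely many branching times in $[0,t]$. The product does not change at any of them, because the children start at their parent's position and their exponents add up to the parent's exponent. Between branching times the particles move independently. By Dynkin's formula, $m$ is therefore absolutely continuous, and for a.e. $s$,
$$m'(s)+Q(x)J(s)m(s)=\sum_{v\in\mathcal L_s}\mathbb E_y\Big[\big(\mathcal A(g_x^{N_v})+Q(x)c_{N_v}g_x^{N_v}\big)(\xi^v_s)\prod_{v'\ne v}g_x(\xi_s^{v'})^{N_{v'}}\,\Big|\,\mathcal G\Big].$$
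The last product lies in $[0,1]$. So the right side is at most $Q(x)\sum_{v\in\mathcal L_s}\Delta(N_v,s)$ in absolute value, where
$$\Delta(k,s)=\mathbb E\,\Big|\Big(\frac{\mathcal A(g_x^k)}{Q(x)}+c_kg_x^k\Big)(y+\xi_s)\Big| .$$

Multiply the equation by $\exp(-Q(x)\int_s^tJ)\le1$, integrate over $[0,t]$, and take expectations. Given $\mathcal F_s$, the variables $N_v$, $v\in\mathcal L_s$, are independent copies of $Z_{t-s}$. Also $\mathbb EZ_s=e^{\lambda s}$. With $r=t-s$ we obtain
$$\big|\mathbb E_y\Pi_t(g,x)-\mathbb Ee^{-Q(x)S_t}\big|\le\theta\int_0^te^{-\lambda r}\,\mathbb E\Delta(Z_r,t-r)\,dr.\tag{6}$$

**Step 2: the integral in (6) tends to $0$.** Fix $k$ and $r$. Since $tQ(x)\to0$, (4) shows that $(y+\xi_{t-r})/x\to0$ in probability. By (5) with $\chi=1-g^k$, the variable in the definition of $\Delta(k,t-r)$ tends to $0$ in probability. It is bounded by (3), so $\Delta(k,t-r)\to0$.

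It remains to dominate the integrand. By Taylor's formula, $1-g-ug'+\frac12u^2\|g''\|\ge0$ for all real $u$. Hence $(g')^2\le2\|g''\|(1-g)$. For $k\ge2$ we also have $(k-1)g^{k-2}(1-g)\le1-g^{k-1}\le 1$. Since $(g^k)''=kg^{k-1}g''+k(k-1)g^{k-2}(g')^2$, it follows that
$$\|(g^k)''\|\le3k\|g''\|\qquad(k\ge0).$$

Now apply (3) to $g_x^k$ with $z=xe^{-\lambda r/2}$. Eventually this is allowed for all $r\in[0,t]$, because $z^2\ge x^2Q(x)/\theta\to\infty$. Using (2), we get $\Delta(k,t-r)\le Ke^{\gamma\lambda r}(1+ke^{-\lambda r})$. Thus
$$e^{-\lambda r}\Delta(Z_r,t-r)\le Ke^{-(1-\gamma)\lambda r}(1+W_r).$$
The right side is integrable for $dr\otimes\mathbb P$, so dominated convergence applies.

**Step 3: a law of large numbers.** Write
$$e^{-\lambda t}S_t=\int_0^te^{-\lambda r}\big[e^{-\lambda(t-r)}J(t-r)\big]\,dr .$$
Given $\mathcal F_{t-r}$, the bracket has mean $W_{t-r}\,\mathbb Ec_{Z_r}$ and variance at most $Ke^{-\lambda(t-r)}W_{t-r}$. For fixed $r$ it therefore converges in $L^1$ to $W\,\mathbb Ec_{Z_r}$. Its $L^1$ norm is at most $\sup_kc_k$, so $e^{-\lambda t}S_t\to C(g)W$ in $L^1$. Hence
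$$\big|\mathbb Ee^{-Q(x)S_t}-\phi(C(g)\theta)\big|\le\theta\,\mathbb E\big|e^{-\lambda t}S_t-C(g)W\big|=o(\theta).$$
Together with Steps 1 and 2, this proves Theorem 2 for smooth $g$.

**Step 4: general $g\in\mathcal K$.** Take the infimum and the supremum of $g$ over the moving window $(\cdot-1/n,\cdot+1/n)$. Convolve each with a smooth probability density supported in $(-1/n,1/n)$. This gives $[0,1]$-valued functions $g_n^-\le g\le g_n^+$ in $C_b^2$.

For large $n$ they equal $1$ on a fixed neighbourhood of $0$, and they converge to $g$ at its continuity points. So $C(g_n^\pm)\to C(g)$ by dominated convergence. Since $\Pi_t$ is monotone in $g$ and $\phi$ is $1$-Lipschitz,
$$\limsup\,\theta^{-1}\big|\mathbb E_y\Pi_t(g,x)-\phi(C(g)\theta)\big|\le\max_\pm|C(g_n^\pm)-C(g)| .$$
Letting $n\to\infty$ proves Theorem 2. ∎

**Proof of (a).** Here $\theta=Q(\Lambda(t))/Q(h(t))\to0$. Since $\mathbb EW=1$, we have $1-\phi(a)\sim a$ as $a\downarrow0$. Apply Theorem 2. ∎

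We record two consequences for later use. By the same argument,
$$\mathbb P_y(R_t>x)\sim\vartheta^*e^{\lambda t}Q(x)\qquad\text{if }t\to\infty,\ \ e^{\lambda t}Q(x)\to0,\ \ y/x\to0.\tag{7}$$
Next, concavity gives $(1-\phi(C))\,\theta\le1-\phi(C\theta)\le C\theta$ for $C>0$ and $0<\theta\le1$. Apply Theorem 2 with $g=\mathbf 1_{(-\infty,a]}$. For each $a>0$ we get $\kappa\in(0,1)$ and $t_0$ such that
$$\kappa\, e^{\lambda t}Q(x)\le\mathbb P(R_t>ax)\le\kappa^{-1}e^{\lambda t}Q(x)\qquad(t\ge t_0,\ x\ge h(t)).\tag{8}$$

## 4. Proof of part (b)

**A bound on $F$.** Put $b=\rho/\lambda$. Since $f'$ is convex,
$$1-q=\int_q^1f'(u)\,du\le(1-q)\,\frac{f'(q)+f'(1)}2 .$$
The inequality is strict unless $f'$ is affine. So $b\le1$, and $b<1$ unless $p_k=0$ for all $k\ge3$.

The backward equation and the convexity of $f$ give $\partial_sF=\beta(f(F)-F)\ge-\rho(F-q)$. Hence the convergence in (1) is monotone increasing. The limit $A$ is convex, so it is continuous on $(0,1)$.

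The branching property gives $F(\phi(a),s)=\phi(ae^{\lambda s})$, so (1) yields $A(\phi(a))=a^{-b}A(\phi(1))$. Now $\phi$ maps $(0,\infty)$ onto $(q,1)$, and $1-\phi(a)\le a$. Thus $A(u)\le K(1-u)^{-b}$ on $(q,1)$, while $A\le0$ on $[0,q]$. Using also $F\le1$, we get
$$e^{\rho s}(F(u,s)-q)\le K\min\{e^{\lambda s},(1-u)^{-1}\}^{b}\qquad(0\le u\le1,\ s\ge0).\tag{9}$$

**The Markov property.** Put $x=\Lambda(t)$, $r=r(t)$ and $s=t-r$. Then $e^{\lambda r}Q(x)=1$, and both $r$ and $s$ tend to infinity. Let $u(y)=\mathbb E_y\Pi_r(g,x)$. The Markov property at time $s$ gives
$$U:=\mathbb E\,\Pi_t(g,x)=\mathbb E\prod_{v\in\mathcal L_s}u(\xi_s^v).$$
Given $\mathcal G$, each factor has the law of $V:=u(\xi_s)$. By (4) and $tQ(x)\to0$, we have $\xi_s/x\to0$ in probability. So Theorem 2, with $\theta=1$, gives
$$V\to u_*:=\phi(C(g))\in(q,1)\quad\text{in probability}.$$
We show that $e^{\rho s}(U-q)\to A(u_*)$.

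**Lower bound.** Let $0<w<u_*$. The product is at least $w^{Z_s}\big(1-\sum_v\mathbf 1\{u(\xi^v_s)<w\}\big)$, so
$$U\ge F(w,s)-\mathbb P(V<w)\,\mathbb E[Z_sw^{Z_s}].$$
Since $kw^k\le(u_*^k-w^k)/(u_*-w)$, (1) gives $\mathbb E[Z_sw^{Z_s}]=O(e^{-\rho s})$. Hence $\liminf e^{\rho s}(U-q)\ge A(w)$. Let $w\uparrow u_*$.

**Upper bound.** We first bound the tail of $Y=(1-V)^{-1}$. Since $g=0$ on $(c,\infty)$, (8) gives, for large $t$ and all $y$,
$$1-u(y)\ge\mathbb P\big(R_r>(c+1)(x\vee|y|)\big)\ge\kappa\,\frac{Q(x\vee|y|)}{Q(x)} .$$
So for $a\ge1/\kappa$, the event $Y>a$ forces $|\xi_s|>H(Q(x)/(\kappa a))\ge x$. By (4),
$$\mathbb P(Y>a)\le KsQ(x)/a\qquad(a\ge1/\kappa).\tag{10}$$

When $Z_s=k\ge1$, the arithmetic–geometric mean inequality gives $\prod_vu(\xi_s^v)\le k^{-1}\sum_vu(\xi_s^v)^k$. Conditioning on $\mathcal G$, we get $U\le\mathbb EF(V,s)$.

Let $u_*<w<1$. On $\{V\le w\}$ we have $e^{\rho s}(F(V,s)-q)\le A(w)$, and $A(w)>0$. On $\{V>w\}$ we use (9) and then (10). This gives
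$$\begin{aligned}e^{\rho s}(U-q)&\le A(w)+K\,\mathbb E\big[\min\{e^{\lambda s},Y\}^b;\,V>w\big]\\&\le A(w)+K\,\mathbb P(V>w)+KsQ(x)\int_1^{e^{\lambda s}}a^{b-2}\,da .\end{aligned}$$
The last term is $O(tQ(x))$ if $b<1$, and $O(t^2Q(x))$ if $b=1$. In both cases it tends to $0$ by hypothesis. Hence $\limsup e^{\rho s}(U-q)\le A(w)$. Let $w\downarrow u_*$.

**Conditioning on survival.** We have $F(0,t)\le\mathbb E[\Pi_t(g,x);\mathcal S^c]\le q$. By (1), $q-F(0,t)=O(e^{-\rho t})=o(e^{-\rho s})$. Therefore
$$(1-q)\,\mathbb E^*\Pi_t(g,x)=U-q+o(e^{-\rho s}),$$
which proves (b). ∎

**Remark.** If $g\in\mathcal K$ then $g\iota\in\mathcal K$. So for $\Lambda$ as in (a) and (b) respectively,
$$\mathbb E\big[\Pi_t(g,\Lambda(t))\,\big|\, R_t>\Lambda(t)\big]\to\frac{C(g\iota)-C(g)}{\vartheta^*},$$
$$\mathbb E^*\big[\Pi_t(g,\Lambda(t))\,\big|\, R_t\le\Lambda(t)\big]\to\Big(\frac{\vartheta^*}{C(g\iota)}\Big)^{\rho/\lambda}.$$
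These are the Laplace functionals of the conditional limits in [9, Corollaries 1.2 and 1.4].

## 5. Proof of parts (c) and (d)

We use the conditional Borel–Cantelli lemma in the following form. Let $(\mathcal H_n)$ be increasing σ-fields, let $E_n$ be events, and put $\Sigma_n=\sum_{j\le n}\mathbb P(E_j\mid\mathcal H_j)$.

* Almost surely on $\{\Sigma_\infty<\infty\}$, only finitely many $E_n$ occur. Indeed, $\mathbb E\sum_n\mathbf 1_{E_n}\mathbf 1_{\{\Sigma_n\le M\}}\le M$ for every $M>0$.
* If $E_n\in\mathcal H_{n+1}$, then almost surely on $\{\Sigma_\infty=\infty\}$, infinitely many $E_n$ occur (Lévy; see [13, §12.15]).

### Proof of (c)

Put $B(t)=H(e^{-\lambda t}\log t)$. Fix $a>0$ and $\varepsilon\in(0,1)$. We use two choices of times:
$$\text{(I)}\ \ t_n=n^{1+\varepsilon},\ \ s_n=t_{n-1};\qquad\qquad\text{(II)}\ \ t_n=n\varepsilon,\ \ s_n=t_n/2 .$$
For large $n$ let $x_n=aB(t_n)$, so that $Q(x_n)\sim a^{-\alpha}e^{-\lambda t_n}\log t_n$.

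For each $\eta>0$, a union bound and (4) give
$$\mathbb P\Big(\max_{v\in\mathcal L_{s_n}}|\xi^v_{s_n}|>\eta x_n\Big)\le Ks_ne^{\lambda s_n}Q(\eta x_n)=O\big(e^{-\lambda(t_n-s_n)}\,t_n\log t_n\big).$$
This is summable for both choices. So almost surely the positions at time $s_n$ are uniformly $o(x_n)$.

For $v\in\mathcal L_{s_n}$, let $\pi_v$ be the probability, given $\mathcal F_{s_n}$, that $v$ has a descendant above $x_n$ at time $t_n$. By (7), almost surely,
$$\pi_v\sim\vartheta^*a^{-\alpha}e^{-\lambda s_n}\log t_n\to0\quad\text{uniformly in }v.$$
Since $e^{-\lambda s_n}Z_{s_n}\to W$, for any constants $\delta_n\to\delta\in(0,1]$ we get
$$\prod_{v\in\mathcal L_{s_n}}(1-\delta_n\pi_v)=t_n^{-\delta\vartheta^*Wa^{-\alpha}+o(1)}\quad\text{a.s.}\tag{11}$$

*Upper bound.* Use (I) and $\delta_n=1$. The left side of (11) is $\mathbb P(R_{t_n}\le x_n\mid\mathcal F_{t_{n-1}})$. Its sum diverges on $\{(1+\varepsilon)\vartheta^*W<a^\alpha\}$. Almost surely on this event, therefore,
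$$\liminf R_t/B(t)\le a.$$

*Lower bound.* Use (II). Call $v\in\mathcal L_{s_n}$ *successful* if its rightmost descendant at time $t_n$ lies above $x_n$, and that descendant stays alive and within $\varepsilon x_n$ of that position throughout $[t_n,t_{n+1}]$. Given $\mathcal F_{s_n}$, these events are independent. Their probabilities are $\delta_n\pi_v$, where
$$\delta_n=e^{-\beta\varepsilon}\,\mathbb P\Big(\sup_{s\le\varepsilon}|\xi_s|\le\varepsilon x_n\Big)\to e^{-\beta\varepsilon}.$$
By (11), the conditional probabilities that no particle is successful are summable on $\{e^{-\beta\varepsilon}\vartheta^*W>a^\alpha\}$. Almost surely on this event, $R_t\ge(1-\varepsilon)x_n$ on $[t_n,t_{n+1}]$ for all large $n$. The function $B$ is eventually increasing and $B(t+\varepsilon)/B(t)\to e^{\lambda\varepsilon/\alpha}$. So on this event
$$\liminf R_t/B(t)\ge(1-\varepsilon)e^{-\lambda\varepsilon/\alpha}a .$$

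Letting $a$ and $\varepsilon$ range over the rationals in both bounds proves (c). ∎

### Proof of (d)

Fix $a>0$.

*Convergent case.* Let $\tau_n=\inf\{t\ge n:R_t>2aG(n)\}$. We use the Lévy–Ottaviani argument. On $\{\tau_n\le n+1\}$, right-continuity gives a particle at or above $2aG(n)$ at time $\tau_n$. By the strong Markov property, it has descendants alive at time $n+1$ with probability at least $1-q$. Choose one using the tree alone. For large $n$, its displacement since time $\tau_n$ exceeds $-aG(n)$ with conditional probability at least $1/2$, by (4).

Since $G(n)\ge h(n+1)$ for large $n$, (8) gives
$$\mathbb P(\tau_n\le n+1)\le\frac2{1-q}\,\mathbb P(R_{n+1}>aG(n))\le Ke^{\lambda n}Q(G(n)).$$
This is summable and $G$ is non-decreasing, so $\limsup R_t/G(t)\le2a$ a.s. Let $a\downarrow0$. By (c), $R_t$ is eventually positive $\mathbb P^*$-a.s., so the upper limit is $0$.

*Divergent case.* By (8), there are an integer $j\ge1$ and $\kappa>0$ such that $\mathbb P(R_j>(a+1)x)\ge\kappa Q(x)$ for all large $x$. Let $n$ run through the multiples of $j$, and put $x_n=G(n+j)$. Since $G$ is non-decreasing, $\sum_ne^{\lambda n}Q(x_n)$ still diverges.

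Let $Z_n'$ count the particles at or above $-x_n$ at time $n$. For large $n$, (4) gives
$$e^{-\lambda n}\,\mathbb E(Z_n-Z_n')\le KnQ(x_n)\le Kne^{-\lambda n}.$$
This is summable, so $e^{-\lambda n}Z_n'\to W$ a.s. By the branching property, for large $n$,
$$\mathbb P(R_{n+j}>ax_n\mid\mathcal F_n)\ge1-\exp\big(-\kappa Z_n'Q(x_n)\big).$$
The sum of the right side diverges on $\{W>0\}$. Hence $\limsup R_t/G(t)\ge a$, $\mathbb P^*$-a.s. Let $a\uparrow\infty$. ∎
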